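\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\lk}{\mathrm{lk}}

\makeatletter
\def\paragraph{\@startsection{paragraph}{4}%
  \z@\z@{-\fontdimen2\font}{\normalfont\bfseries}}
\makeatother

\begin{document}

\title[A short proof of acylindricity for Artin groups]{A short proof of acylindricity for two-dimensional Artin groups of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Martin and Przytycki proved that a two-dimensional Artin group of hyperbolic type acts acylindrically on its coned off Deligne complex, and that this action is universal when the defining graph has no isolated vertex. We give a short, complete proof of their theorem. The difficult step, from weak acylindricity to acylindricity, is reduced to the fact that the cover of a complex by open stars has a positive Lebesgue number. This argument applies to piecewise hyperbolic $\CAT(-1)$ complexes with finitely many shapes in every dimension.
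\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite simplicial graph with non-empty vertex set $S$, each of whose edges $st$ carries an integer label $m_{st}\geq 2$. For distinct non-adjacent $s,t$ put $m_{st}=\infty$. The \emph{Artin group} with \emph{defining graph} $\Gamma$ is
$$A_S=\langle S \mid \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}} \text{ for each edge } st\rangle,$$
and its quotient by the squares of the generators is the \emph{Coxeter group} $W_S$.

\smallskip

Much of what is known about Artin groups comes from their actions on complexes that are not locally finite. There, acylindricity serves as a substitute for properness. An action of a group $G$ by isometries of a metric space is \emph{acylindrical} \cite{Bow} if for each $r\geq 0$ there are $L,N$ such that
$$d(x,y)\geq L\quad\Longrightarrow\quad \#\{g\in G \mid d(x,gx)\leq r,\ d(y,gy)\leq r\}\leq N.$$
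It is \emph{weakly acylindrical} \cite{Mar} if this is required only for $r=0$. The weak condition concerns fixed points and is usually much easier to verify. The two conditions agree for actions on hyperbolic $\CAT(0)$ square complexes by work of Martin \cite{Mar}, and on hyperbolic $\CAT(0)$ cube complexes by work of Genevois \cite{Gen}.

An isometry $g$ is \emph{loxodromic} if its orbit maps $k\mapsto g^kx$ are quasi-isometric embeddings of $\Z$. An acylindrical action of $G$ on a hyperbolic space is \emph{universal} if it makes loxodromic every element that is loxodromic in at least one acylindrical action of $G$ on a hyperbolic space. Finally, $G$ is \emph{acylindrically hyperbolic} if it is not virtually cyclic and acts acylindrically, with unbounded orbits, on a hyperbolic space. See \cite{Osin} for these notions.

\medskip

\paragraph{Statement of results.} We call $A_S$ \emph{two-dimensional} if $\frac1{m_{st}}+\frac1{m_{tr}}+\frac1{m_{rs}}\leq 1$ for all distinct $s,t,r\in S$, and \emph{of hyperbolic type} if $W_S$ is a hyperbolic group. It is \emph{irreducible} if $S$ cannot be split into two non-empty parts with $m_{st}=2$ whenever $s,t$ lie in different parts. The \emph{coned off Deligne complex} $\Phi^*$ arises from the modified Deligne complex $\Phi$ of Charney and Davis \cite{CD} by attaching a cone to the fixed-point set of each conjugate of a generator (Definition~\ref{def:cone}). Our purpose is to give a simpler proof of the following result.

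\begin{theoremalph}[{Martin--Przytycki \cite[Thm~A]{MP}}]\label{thm:A}
Let $A_S$ be a two-dimensional Artin group of hyperbolic type.
\begin{enumerate}[(i)]
\item The complex $\Phi^*$ is hyperbolic, and $A_S$ acts on it acylindrically.
\item If $\Gamma$ has no isolated vertex, then this action is universal.
\item If $|S|\geq 3$ and $A_S$ is irreducible, then $A_S$ is acylindrically hyperbolic.
\end{enumerate}
\end{theoremalph}

In \cite{MP} this theorem leads to the Tits alternative for $A_S$ and to a classification of its virtually $\Z^2$ subgroups. Part (iii) has since been extended to all two-dimensional Artin groups by Vaskou \cite{Vas}.

The bulk of the difficulty lies in the next statement. We say that a complex has \emph{finitely many shapes} if its simplices fall into finitely many isometry classes.

\begin{theoremalph}\label{thm:B}
Let $Y$ be a piecewise hyperbolic $\CAT(-1)$ simplicial complex, of any dimension, with finitely many shapes. Then every weakly acylindrical action on $Y$ by simplicial isometries is acylindrical.
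\end{theoremalph}

In dimension two this is \cite[Thm~E]{MP}, which has found other uses, recently for automorphism groups of generalised Higman groups \cite{SV}. We know of no earlier proof besides the one in \cite{MP}, and of no reference for higher dimensions.

\medskip

\paragraph{Strategy of the proof.} An isometry that moves the ends of a long geodesic by at most $r$ carries its middle part extremely close to the same geodesic. The problem is to convert this metric closeness into a finite list of combinatorial possibilities, although small balls may meet infinitely many simplices. Martin and Przytycki do so by controlling the simplices crossed by all nearby geodesics. To that end they alter the metric, pass to an acute triangulation, construct a special open cover, and analyse extended galleries in the links of vertices.

We follow just two vertices instead. There is $\eps>0$ such that the $\eps$-ball around any point $p$ lies in the open star of some vertex $v$. If $gp$ is $\eps$-close to a point $p'$, then $p'$ lies in the open star of $gv$, and this leaves at most $\dim Y+1$ possibilities for $gv$. Letting $p'$ run over a finite net in the geodesic, we get boundedly many possibilities for $gv$. Doing the same at a second, distant point proves Theorem~\ref{thm:B}.

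For the rest of Theorem~\ref{thm:A} we keep the plan of \cite{MP}. The complex $\Phi^*$, the idea of widening angles to make room for the cones, the link analysis in Proposition~\ref{prop:cat}, and the use of centralisers for universality are all theirs. So is the idea of combining convergence of geodesics with a pigeonhole argument. The metric goes back to Moussong \cite{Mou} and Charney--Davis \cite{CD}, and the description of fixed-point sets in $\Phi$ to Crisp \cite{Cr}. The Lebesgue number of the cover by stars is a classical tool from simplicial approximation; our contribution is its use here. This part of the proof also becomes lighter. We need no links of girth strictly above $2\pi$, so all our triangles are right-angled, and we never have to determine the structure of the stabilisers of cone vertices. No result of \cite{MP} is used.

\medskip

\paragraph{Organisation of the article.} Section~\ref{sec:dihedral} contains two lemmas on dihedral Artin groups. We put a $\CAT(-1)$ metric on $\Phi$ in Section~\ref{sec:deligne} and extend it to $\Phi^*$ in Section~\ref{sec:trees}. Both theorems are proved in Section~\ref{sec:dynamics}. The proof of Theorem~\ref{thm:B}, in Subsection~\ref{sec:general}, can be read on its own.

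\section{Preliminaries on dihedral groups of Artin type}\label{sec:dihedral}

The \emph{height} is the homomorphism from an Artin group to $\Z$ that takes the value $1$ on each generator. In this section $A_{st}$ is the Artin group on two generators $s,t$ with $m=m_{st}<\infty$. We quote one classical fact, which is obvious for $m=2$.

\begin{lem}[{Appel--Schupp \cite[Lem~6]{AS}}]\label{lem:AS}
If $s^{i_1}t^{j_1}\cdots s^{i_n}t^{j_n}=1$ in $A_{st}$, where $n\geq 1$ and all exponents are non-zero, then $n\geq m$.
\end{lem}

The next lemma is also well known (compare \cite[Lem~7]{Cr}).

\begin{lem}\label{lem:roots}
\begin{enumerate}[(i)]
\item There is a central element $z\in A_{st}$ with $\langle s,z\rangle\cong\Z^2$.
\item If each of $a,b\in A_{st}$ is conjugate in $A_{st}$ to $s$ or to $t$, and $a^k=b^k$ for some $k\neq 0$, then $a=b$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $x=st$. If $m=2n$, then $A_{st}=\langle s,x\mid sx^n=x^ns\rangle$, and we set $z=x^n$. If $m=2n+1$, then for $y=x^ns$ we have $A_{st}=\langle y,x\mid y^2=x^m\rangle$, and we set $z=x^m$. Thus $z$ is central and of non-zero height, and $Q=A_{st}/\langle z\rangle$ is $\Z*\Z/n$ or $\Z/2*\Z/m$, respectively. The images of $s$ and $t$ in $Q$ have infinite order by the normal form for free products: we have $t=s^{-1}x$ in the first case, and $s=x^{-n}y$, $t=y^{-1}x^{n+1}$ in the second. This gives (i).

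In a free product of cyclic groups, an element of infinite order has infinite cyclic centraliser \cite[\S4.1]{MKS}. The images of $a$ and $b$ in $Q$ both centralise their common $k$-th power, so they lie in one infinite cyclic group and therefore coincide. Hence $a\in b\langle z\rangle$, and comparing heights gives $a=b$.
\end{proof}

\section{The Deligne complex and its metric}\label{sec:deligne}

From now on $A_S$ is two-dimensional and of hyperbolic type. For $T\subseteq S$, the subgroup $A_T=\langle T\rangle$ of $A_S$ is the Artin group of the subgraph induced on $T$ \cite{vdL}. The analogous statement holds for $W_T\subseteq W_S$; moreover $W_T\cap S=T$, and $st$ has order $m_{st}$ in $W_S$ \cite[\S\S5.4--5.5]{Hum}. In particular $A_T\cap S=T$.

\subsection{The complex and its links}

\begin{defin}[\cite{CD}]
Order by inclusion the cosets $gA_T$, where $g\in A_S$ and $T$ is empty, a vertex of $\Gamma$, or an edge of $\Gamma$. The geometric realisation of this poset is the \emph{modified Deligne complex} $\Phi$. The \emph{rank} of the vertex $gA_T$ is $|T|$, and the \emph{label} of a rank $2$ vertex $gA_{st}$ is $m_{st}$.
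\end{defin}

The complex $\Phi$ has dimension at most $2$, and it is connected and simply connected (\cite{CD}; see also \cite[Ch.~II.12]{BH}). The group $A_S$ acts on it preserving ranks, and the vertex $gA_T$ has stabiliser $gA_Tg^{-1}$. In particular, vertices of rank $0$ have trivial stabilisers. The stabiliser of a rank $1$ vertex $u=gA_s$ is infinite cyclic, generated by $a_u=gsg^{-1}$, which is its only element of height $1$.

We regard the link of a vertex as a simplicial graph on the set of its neighbours. For a vertex of rank $0$, it is the barycentric subdivision of $\Gamma$.

\begin{lem}\label{lem:link}
Let $v$ be a rank $2$ vertex with label $m$, and $\lk(v)$ its link in $\Phi$.
\begin{enumerate}[(i)]
\item Each embedded cycle in $\lk(v)$ has at least $4m$ edges.
\item If $u\neq u'$ are rank $1$ vertices of $\lk(v)$ with $a_u=a_{u'}$, then each path from $u$ to $u'$ in $\lk(v)$ has at least $2m$ edges.
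\end{enumerate}
\end{lem}

\begin{proof}
We may assume $v=A_{st}$. The edges of $\lk(v)$ join each $g\in A_{st}$ to $gA_s$ and to $gA_t$. An embedded cycle thus has $4n$ edges for some $n\geq 1$, and its $2n$ successive rank $0$ vertices differ alternately by non-trivial powers of $s$ and of $t$. Lemma~\ref{lem:AS} gives $n\geq m$.

If (ii) fails, then by (i) there is exactly one embedded path from $u$ to $u'$ with fewer than $2m$ edges. Since $a_u$ fixes $v,u,u'$, it fixes this path pointwise. This is impossible, because the path contains a vertex of rank $0$.
\end{proof}

\subsection{The metric}

The hypotheses on $A_S$ enter through the following inequality.

\begin{lem}\label{lem:cycles}
If an embedded cycle in $\Gamma$ has labels $m_1,\dots,m_k$, then $\sum_i\big(1-\frac1{m_i}\big)>2$.
\end{lem}

\begin{proof}
Each summand is at least $\frac12$, so a counterexample has $k\leq 4$. If $k=3$, then two-dimensionality forces $\sum_i\frac1{m_i}=1$, and $W_S$ contains a Euclidean triangle group. If $k=4$, then all $m_i$ equal $2$, two-dimensionality forbids diagonals, and $W_S$ contains $D_\infty\times D_\infty$. Either way the hyperbolic group $W_S$ would contain $\Z^2$.
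\end{proof}

As $\Gamma$ is finite, we can fix $0<\delta<\frac\pi4$ such that for all its embedded cycles
\begin{equation}\label{eq:delta}
\sum_i\Big(\pi-\frac{\pi}{m_i}-4\delta\Big)\geq 2\pi .
\end{equation}
For $\ell>0$ and each label $m$ consider two hyperbolic triangles, $v_0v_1v_2$ and $cv_1v_2$, with a common side $v_1v_2$ and with right angles at $v_1$. The first is determined by $|v_0v_1|=\ell$ and by its angle
$$\beta_m=\frac{\pi}{2m}+\delta$$
at $v_2$. The second is determined by $|cv_1|=1$. Let $\alpha_m$ be the angle of the first triangle at $v_0$, and $\gamma_m$ the angle of the second at $v_2$. As $\ell\to 0$, the first triangle shrinks to a point, so $\alpha_m\to\frac\pi2-\beta_m$ and $\gamma_m\to\frac\pi2$. (Explicitly, $\sin\alpha_m=\cos\beta_m/\cosh\ell$ and $\tan\gamma_m=\tan\beta_m\tanh 1/\tanh\ell$.) Fix $\ell$ so small that for all labels $m$ of $\Gamma$
\begin{equation}\label{eq:angles}
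\alpha_m\geq\frac\pi2-\frac{\pi}{2m}-2\delta,\qquad \gamma_m\geq\frac\pi2-\delta .
\end{equation}

Give length $\ell$ to all edges of $\Phi$ between ranks $0$ and $1$. Identify each triangle of $\Phi$ whose rank $2$ vertex has label $m$ with the corresponding triangle $v_0v_1v_2$, so that $v_i$ has rank $i$. The resulting metric is $A_S$-invariant and has finitely many shapes.

We use the standard \emph{link criterion} \cite[I.7.19, II.5.4, II.5.6]{BH}: a connected, simply connected, piecewise hyperbolic complex of dimension at most $2$ with finitely many shapes is a complete $\CAT(-1)$ space, provided that all embedded cycles in vertex links have angular length at least $2\pi$.

\begin{lem}\label{lem:Phi}
The complex $\Phi$ satisfies the link criterion, and so it is $\CAT(-1)$.
\end{lem}

\begin{proof}
At rank $0$, a cycle has length $\sum_i2\alpha_{m_i}\geq 2\pi$ by \eqref{eq:delta} and \eqref{eq:angles}. At rank $1$, the link is bipartite with edges of length $\frac\pi2$. At rank $2$, a cycle has length at least $4m\beta_m>2\pi$ by Lemma~\ref{lem:link}(i).
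\end{proof}

\section{Coning off the standard trees}\label{sec:trees}

The vertices of a simplex of $\Phi$ have distinct ranks, so the fixed-point set of any $g\in A_S$ is a subcomplex. It is convex by uniqueness of geodesics. For $g\neq 1$ it has no vertex of rank $0$, hence it is empty or a tree.

Let $R$ be the set of conjugates of elements of $S$. For $a\in R$, the fixed-point set $T_a\subset \Phi$ of $a$ is called a \emph{standard tree}. Since $a$ has height $1$, a rank $1$ vertex $u$ lies in $T_a$ exactly when $a=a_u$. Each $T_a$ contains such a vertex, so distinct elements of $R$ have distinct standard trees.

\begin{lem}\label{lem:fix}
The fixed-point set $F\subset\Phi$ of an element $g\neq 1$ is empty, a single vertex, or a standard tree.
\end{lem}

\begin{proof}
Suppose that $F$ contains an edge. Let $k$ be the height of $g$. For each rank $1$ vertex $u\in F$ we have $g=a_u^k$; in particular $k\neq 0$. If two such vertices $u,u'$ are adjacent to the same rank $2$ vertex, then Lemma~\ref{lem:roots}(ii), applied in the stabiliser of that vertex, gives $a_u=a_{u'}$. Since $F$ is connected, all the $a_u$ are equal to a single $a\in R$. Each rank $2$ vertex of $F$ is adjacent to some rank $1$ vertex of $F$, so it too is fixed by $a$. Thus $F\subseteq T_a$, and the opposite inclusion follows from $g=a^k$.
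\end{proof}

\begin{defin}[\cite{MP}]\label{def:cone}
The \emph{coned off Deligne complex} $\Phi^*$ is the union of $\Phi$ and of the simplicial cones over all $T_a$, $a\in R$, with new vertices $c_a$. The action of $A_S$ extends by $gc_a=c_{gag^{-1}}$.
\end{defin}

Note that the stabiliser of $c_a$ is the centraliser of $a$. We give length $1$ to the edges between cone vertices and rank $1$ vertices, and identify each new triangle with the triangle $cv_1v_2$ of the appropriate label. This metric is again invariant, with finitely many shapes.

\begin{prop}\label{prop:cat}
The complex $\Phi^*$ is a complete $\CAT(-1)$ space.
\end{prop}

\begin{proof}
Coning off connected subcomplexes preserves simple connectivity, so it remains to inspect the links. The link of $c_a$ is the tree $T_a$. Links of rank $0$ vertices have not changed. In the link of a rank $1$ vertex, all edges have length $\frac\pi2$ and exactly one endpoint of rank $2$, so this link is bipartite and its cycles have length at least $2\pi$.

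Let $v$ have rank $2$ and label $m$. Its link in $\Phi^*$ is obtained from $\lk(v)$ by joining each rank $1$ vertex $u$ to $c_{a_u}$ by an edge of length $\gamma_m$. Take an embedded cycle passing through exactly $j$ cone vertices. The case $j=0$ is covered by Lemma~\ref{lem:Phi}. Otherwise the cycle consists of $2j$ new edges and of $j$ paths in $\lk(v)$ with endpoints of rank $1$. A rank $1$ vertex is adjacent to only one cone vertex, so none of these paths is a single point, and each has at least two edges. For $j\geq 2$ the length is therefore at least $j(2\gamma_m+2\beta_m)\geq j\pi\geq 2\pi$. For $j=1$, Lemma~\ref{lem:link}(ii) shows that it is at least
\[2\gamma_m+2m\beta_m\geq(\pi-2\delta)+(\pi+2m\delta)>2\pi.\qedhere\]
\end{proof}

\begin{rem}
Our angles are not those of \cite{MP}, but this does not affect Theorem~\ref{thm:A}. There are finitely many orbits of simplices in $\Phi^*$. Hence any two invariant piecewise hyperbolic metrics on it are related by an equivariant bi-Lipschitz map, namely the one preserving barycentric coordinates (see the proof of Lemma~\ref{lem:lebesgue}). Such a map preserves hyperbolicity, acylindricity and loxodromic elements.
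\end{rem}

\section{Dynamics}\label{sec:dynamics}

We first deduce Theorem~\ref{thm:A} from Theorem~\ref{thm:B}, and then prove the latter.

\subsection{The action of $A_S$ on $\Phi^*$}

As in $\Phi$, an element preserving a simplex of $\Phi^*$ fixes it pointwise, since a simplex has at most one cone vertex. So fixed-point sets in $\Phi^*$ are convex subcomplexes.

\begin{prop}\label{prop:weak}
The fixed-point sets in $\Phi^*$ of non-trivial elements of $A_S$ have uniformly bounded diameter. In particular, the action is weakly acylindrical.
\end{prop}

\begin{proof}
Let $F^*$ be such a set, with more than one point, and let $F=F^*\cap\Phi$. Since $F^*$ is connected and no two cone vertices are adjacent, each vertex of $F^*$ is equal or adjacent to a vertex of $F$. By Lemma~\ref{lem:fix}, $F$ is a single vertex or a standard tree $T_a$, all of whose vertices are adjacent to $c_a$. Hence any two vertices of $F^*$ are joined in $\Phi^*$ by a path of at most four edges. Finally, simplices have uniformly bounded diameter.
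\end{proof}

We need two general facts about acylindrical actions on hyperbolic spaces: each element is loxodromic or has bounded orbits \cite[Lem~2.2]{Bow}, and each loxodromic element has virtually cyclic centraliser \cite[Cor~6.9]{Osin}. Also, a group with a bounded orbit in a complete $\CAT(0)$ space has a fixed point \cite[II.2.8]{BH}. In $\Phi^*$ it then fixes a vertex.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Part (i) follows from Propositions~\ref{prop:cat} and~\ref{prop:weak} and Theorem~\ref{thm:B}.

(ii) Let $g$ be an element that is not loxodromic on $\Phi^*$, so that it fixes a vertex. We claim that $g$ commutes with some $b\neq 1$ lying in a $\Z^2$ subgroup of $A_S$. If $g$ fixes $c_a$, take $b=a$; this works by Lemma~\ref{lem:roots}(i), since $\Gamma$ has no isolated vertex. If $g$ fixes a vertex of $\Phi$, then by the same assumption on $\Gamma$ it lies in a conjugate of some $A_{st}$ with $m_{st}<\infty$, and we take for $b$ the corresponding conjugate of $z$.

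Now suppose that $g$ is loxodromic in some acylindrical action on a hyperbolic space. Its centraliser is virtually cyclic and contains the infinite order elements $g$ and $b$, so $g^i=b^j$ for some $i,j\neq 0$. Then $g^i$ is a loxodromic element whose centraliser contains $\Z^2$, a contradiction.

(iii) The group $A_S$ contains $\Z^2$ or is free of rank $|S|$, so it is not virtually cyclic. By (i), it suffices to show that it fixes no vertex of $\Phi^*$. The stabilisers of vertices of $\Phi$ are proper subgroups, because $|S|\geq 3$. If $A_S$ fixes $c_a$, then $a$ is central, and so it equals some $s\in S$. Passing to $W_S$, we get $m_{st}=2$ for all $t\neq s$, which irreducibility excludes.
\end{proof}

\subsection{From weak acylindricity to acylindricity}\label{sec:general}

Let $Y$ be as in Theorem~\ref{thm:B}. Having finitely many shapes, it has finite dimension $n$, and the diameters of its simplices are bounded by some $D$. For $p\in Y$, let $V(p)$ be the vertex set of the smallest simplex containing $p$. Then $|V(p)|\leq n+1$, and $V(gp)=gV(p)$ for each simplicial isometry $g$. The first lemma says that the cover by open stars has a positive Lebesgue number.

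\begin{lem}\label{lem:lebesgue}
There is $\eps>0$ such that for each $p\in Y$ some vertex $v$ belongs to $V(p')$ for all $p'$ with $d(p,p')<\eps$.
\end{lem}

\begin{proof}
In the hyperboloid model, a hyperbolic simplex is the radial projection of the affine simplex on the same vertices, from which it inherits barycentric coordinates. These are compatible with isometries and with passing to faces. So they define functions $\lambda_v\colon Y\to[0,1]$, one for each vertex $v$, with $\sum_v\lambda_v=1$ and with $\lambda_v(p)>0$ exactly when $v\in V(p)$.

On each closed simplex these functions are smooth, hence Lipschitz, and by finiteness of shapes there is a common Lipschitz constant $K>0$. Distance in $Y$ is the infimum of lengths of paths made of segments lying in simplices, so each $\lambda_v$ is $K$-Lipschitz on all of $Y$. Put $\eps=\frac1{K(n+1)}$. Given $p$, choose $v$ with $\lambda_v(p)\geq\frac1{n+1}$. Then $\lambda_v(p')>0$ whenever $d(p,p')<\eps$.
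\end{proof}

The second lemma is the usual exponential convergence of geodesics, valid in any $\CAT(-1)$ space.

\begin{lem}\label{lem:converge}
Let $l\geq r\geq 0$, and let $g$ be an isometry moving each of $x,y$ by at most $r$. If $p\in[x,y]$ is at distance at least $l$ from both $x$ and $y$, then there is $p'\in[x,y]$ with
$$d(p,p')\leq r\qquad\text{and}\qquad d(gp,p')\leq 4e^{r-l}\sinh r.$$
\end{lem}

\begin{proof}
Consider first geodesics $[o,w],[o,w']$ with $d(w,w')\leq r$, and a point $q\in[o,w]$ with $d(q,w)\geq l$. Let $t=d(o,q)$ and $T=\min\{d(o,w),d(o,w')\}\geq t+l-r$. The points of the two geodesics at distance $T$ from $o$ are at most $2r$ apart. In the hyperbolic plane, an isosceles triangle with legs $t$ and apex angle $\theta$ has base $b$ given by $\sinh\frac b2=\sinh t\,\sin\frac\theta2$. Thus, by comparison, the point $q'\in[o,w']$ at distance $t$ from $o$ satisfies
$$d(q,q')\leq 2\sinh\frac{d(q,q')}2\leq 2\,\frac{\sinh t}{\sinh T}\,\sinh r\leq 2e^{r-l}\sinh r.$$
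(If $T=0$, then $q=q'$ and the bound is trivial.)

Apply this to $[gx,gy],[gx,y]$ and $q=gp$, obtaining $p_1\in[gx,y]$ with $d(gx,p_1)=d(x,p)\geq l$. Apply it again to $[y,gx],[y,x]$ and $q=p_1$, obtaining $p'\in[y,x]$ with $d(y,p')=d(y,p_1)$. Then $d(gp,p')\leq 4e^{r-l}\sinh r$, and $d(p,p')=|d(gx,y)-d(x,y)|\leq r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $G$ act on $Y$ so that at most $N_0$ elements fix any given pair of points at distance at least $L_0$. Take $\eps$ from Lemma~\ref{lem:lebesgue}. Given $r\geq 0$, choose $l\geq r$ with $4e^{r-l}\sinh r<\frac\eps2$, and let $M=\lfloor 2r/\eps\rfloor+1$. Suppose that $d(x,y)\geq 2l+L_0+2D$, and let $E$ be the set of elements of $G$ moving both $x$ and $y$ by at most $r$. We will show that $|E|\leq N_0(n+1)^2M^2$.

Let $p,q\in[x,y]$ be at distance $l$ from $x,y$, respectively. Let $v\in V(p)$ and $w\in V(q)$ be the vertices provided for them by Lemma~\ref{lem:lebesgue}. Then $d(v,w)\geq d(p,q)-2D\geq L_0$.

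Cut the subsegment of $[x,y]$ of length $2r$ centred at $p$ into $M$ equal pieces, with midpoints $p_1,\dots,p_M$. Each piece is shorter than $\eps$. By Lemma~\ref{lem:converge}, for each $g\in E$ there is $i$ with $d(gp,p_i)<\eps$, that is, $d(p,g^{-1}p_i)<\eps$. By the choice of $v$ we get $v\in V(g^{-1}p_i)$, and hence
$$gv\in V(p_1)\cup\dots\cup V(p_M).$$
This set does not depend on $g$ and has at most $(n+1)M$ elements. In the same way, $gw$ takes at most $(n+1)M$ values as $g$ ranges over $E$. Finally, if $(gv,gw)=(hv,hw)$, then $g^{-1}h$ fixes $v$ and $w$, so each value of the pair $(gv,gw)$ is attained by at most $N_0$ elements. The bound on $|E|$ follows.
\end{proof}

\end{document}
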